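\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Weyl multipliers for the best rearrangement]{Weyl multipliers for the best rearrangement of a bounded orthonormal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For uniformly bounded orthonormal systems, we study the weights $w$ for which, after a suitable rearrangement of the system, every series with $\sum a_i^2w(i)<\infty$ converges almost everywhere. A theorem of Bourgain allows $w(i)=(\log\log i)^2$, while a recent construction of Lewko excludes $w(i)=o(\log\log i)$. We prove that the exponent $2$ is optimal. We also determine the smallest $L_2$ norm of the maximal partial sum operator that can be guaranteed by choosing and ordering $n$ out of $N$ functions. For all $n\le N$ it has order $\log(2+\log N/\log(eN/n))$.
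\end{abstract}

\keywords{Orthogonal series, rearrangements, Weyl multipliers, maximal inequalities, random subsystems}

\maketitle

\section{Introduction}

\subsection{The rearrangement problem}

How much can the convergence of orthogonal series be improved by choosing a good order for the system? Consider a real orthonormal system $(\phi_i)_{i\ge1}$ on a probability space. We call a nondecreasing weight $w:\N\to[1,\infty)$ \emph{admissible} for the system if there is a permutation $\pi$ of $\N$ such that
\begin{equation}\label{adm}
\sum_i a_i^2\,w(i)<\infty\quad\Longrightarrow\quad \sum_j a_{\pi(j)}\phi_{\pi(j)}\ \text{ converges a.e.}
\end{equation}
The permutation must serve all coefficient sequences, and the weight stays attached to the original index. Kolmogorov's rearrangement problem asked whether $w=1$ is always admissible.

There is a finite version of this question. By a \emph{list} of length $n$ we mean a sequence $\pi=(\pi(1),\ldots,\pi(n))$ of distinct indices from $\{1,\ldots,N\}$, and we write
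\[
M_\pi a=\max_{l\le n}\Bigl|\sum_{j\le l}a_{\pi(j)}\phi_{\pi(j)}\Bigr| .
\]
The Menshov--Rademacher inequality (see \cite{KS}) gives $\|M_\pi a\|_2\le C\log(2n)\|a\|_2$ for every list. Garsia \cite{G} conjectured that the logarithm disappears for some list of length $N$. Bourgain \cite{B} proved that if $\|\phi_i\|_\infty\le K$ and $N\ge16$, then some list of length $N$ satisfies
\begin{equation}\label{bourgain}
\|M_\pi a\|_2\le C_K\log\log N\,\|a\|_2\qquad\text{for all }a .
\end{equation}
It follows that $(\log\log i)^2$ is admissible for every uniformly bounded system. (Apply \eqref{bourgain} in each block $2^D\le i<2^{D+1}$, and the Menshov--Rademacher theorem to the series of block sums. Weights given by such formulas are understood for large $i$.)

Lewko \cite{L} recently answered the questions of Kolmogorov and Garsia in the negative. He constructed $\pm1$-valued systems of size $N$ such that every list of length $N$ admits a unit vector $a$ with
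\begin{equation}\label{lewko}
\|M_\pi a\|_2\ge c\log\log N,\qquad \PP\bigl\{M_\pi a\ge c\sqrt{\log\log N}\bigr\}\ge c .
\end{equation}
So \eqref{bourgain} is sharp in $L_2$. Divergence almost everywhere, however, comes from the second estimate in \eqref{lewko}, and that estimate excludes only the weights $o(\log\log i)$. For the weights $(\log\log i)^\alpha$, the range $1\le\alpha<2$ is not decided by these results.

\subsection{Divergence almost everywhere: Main result}

We show that no exponent below $2$ is possible.

\begin{theorem}[Weyl multipliers]\label{main}
There is an orthonormal system $(\phi_i)_{i\ge1}$ of $\pm1$-valued functions with the following property. Let $w:\N\to[1,\infty)$ be nondecreasing and suppose that
\begin{equation}\label{small w}
\liminf_{i\to\infty}\ w(i)\Bigl(\frac{\log\log\log i}{\log\log i}\Bigr)^2=0 .
\end{equation}
Then for every permutation $\pi$ of $\N$ there are real coefficients with $\sum_i a_i^2w(i)<\infty$ such that the partial sums of $\sum_j a_{\pi(j)}\phi_{\pi(j)}$ are unbounded almost everywhere.

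In particular, $(\log\log i)^\alpha$ is admissible for all uniformly bounded orthonormal systems if and only if $\alpha\ge2$.
\end{theorem}

\begin{remarks}
1. The theorem determines the exponent. It leaves a factor $(\log\log\log i)^2$ between the necessary and the sufficient weight, and our argument does not remove this factor.

2. The finite statement behind the theorem is the case $n=N$ of Theorem~\ref{lower} below. It raises the level $\sqrt{\log\log N}$ in \eqref{lewko} to $\log\log N/\log\log\log N$.
\end{remarks}

\subsection{On discarding part of the system}

One may hope to do better by discarding some of the functions before ordering the rest. If $n$ out of $N$ functions are kept, the answer is governed by the parameter
\[
\theta=\theta(N,n)=\frac{\log N}{\log(eN/n)} .
\]

\begin{theorem}[Lower bounds for subsystems]\label{lower}
Let $1\le n\le N$ and $\theta\ge C$. There is an orthonormal system of $N$ mean zero $\pm1$-valued functions such that, for every list $\pi$ of length $n$, there are real unit vectors $a$ and $b$ with
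\begin{equation}\label{eq lower}
\PP\Bigl\{M_\pi a\ge \frac{c\log\theta}{\log\log\theta}\Bigr\}\ge c,
\qquad \|M_\pi b\|_2\ge c\log\theta .
\end{equation}
\end{theorem}

\begin{theorem}[Upper bound for subsystems]\label{upper}
Let $1\le n\le N$, and let $\phi_1,\ldots,\phi_N$ be orthonormal with $\|\phi_i\|_\infty\le K$. There is a list $\pi$ of length $n$ such that
\[
\|M_\pi a\|_2\le C_K\log(2+\theta)\,\|a\|_2\qquad\text{for all }a .
\]
\end{theorem}

\begin{remarks}
1. The operator $M_\pi$ always has norm at least $1$. Hence the two theorems give the exact order $\log(2+\theta)$ for all $n$ and $N$. The case $n=N$ of this statement is due to Bourgain and Lewko.

2. For fixed $\varepsilon\in(0,1)$, the order remains $\log\log N$ even if only $N\exp(-(\log N)^{1-\varepsilon})$ functions are kept. For $n=N^{1-\varepsilon}$ and $N\ge e^{1/\varepsilon}$, the order is $\log(2/\varepsilon)$.
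\end{remarks}

\subsection{Heuristics of the proof of Theorem \ref{main}}

Lewko's method turns a badly ordered Walsh polynomial on $\F_2^d$ into a system of size $N$, with $\log\log N$ of order $d$, which is bad in every order. So we need an ordered Walsh polynomial whose maximal function is close to $d$ on a set of constant measure. Bochkarev \cite{Bo} obtained $\sqrt d$ on such a set. The examples of Karagulyan \cite{K}, for the trigonometric system, and of Lewko reach the Menshov--Rademacher bound in $L_2$, but they collect the norm from many different heights.

Our example is built from the lines through the origin in a plane over a field with $q$ elements. The indicators of these lines, with their means $1/q$ subtracted, have disjoint spectra and nearly disjoint supports. As a function of the slopes, the matrix of their values is the identity minus the projection onto the constants. We use $k$ such planes. Each one annihilates a small set of characters of the variable that records the position in the series. The sets are chosen so that the resulting multiplier acts on an interval like the Riesz projection, and each plane adds a constant to the maximal function. Keeping the planes from interfering with one another requires $q\ge2k$. This gives $d\asymp k\log k$, and it is the only source of the triple logarithm.

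\subsection{Organization of the paper}

Section~\ref{s walsh} constructs the Walsh polynomial. Section~\ref{s patterns} extends Lewko's combinatorial lemma to short lists. In Section~\ref{s lower} we combine the two and prove Theorems~\ref{lower} and~\ref{main}. Theorem~\ref{upper} is proved in Section~\ref{s upper}.

The letters $C,c$ denote positive absolute constants, and $C_K$ depends only on $K$. We write $[H]=\{1,\ldots,H\}$ and $\ii=\sqrt{-1}$. The Walsh functions on $\F_2^d$, with the uniform measure, are $w_\xi(x)=(-1)^{\xi\cdot x}$.

\section{A rearranged Walsh polynomial}\label{s walsh}

\begin{proposition}[Large partial sums on a large set]\label{flat}
For every $k\ge1$ there are $d\le Ck\log(2k)$, an ordering $z_1,\ldots,z_m$ of $\F_2^d$ and a real unit vector $(a_j)$ such that
\[
\PP\Bigl\{\max_{l\le m}\Bigl|\sum_{j\le l}a_jw_{z_j}\Bigr|\ge ck\Bigr\}\ge c .
\]
\end{proposition}

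\begin{proof}
\textit{Step} 1: \textit{Blocks with disjoint spectra.}
Let $r$ be the least positive integer with $q:=4^r\ge2k$. Let $F$ be the field with $q$ elements, and let $\psi$ be a nontrivial additive character of $F$. The group $F^k\times F^k$ is isomorphic to $\F_2^d$ with $d=4kr$. Its Walsh functions are
\[
(x,y)\mapsto\psi(\xi\cdot x+\eta\cdot y),\qquad \xi,\eta\in F^k .
\]
Put $G=\Z_4^r$ and fix an arbitrary bijection $\beta:G\to F$. For $s=(s_1,\ldots,s_k)\in G^k$ define
\[
U_s(x,y)=\prod_{j=1}^k\Bigl(\one\{y_j=\beta(s_j)x_j\}-\frac1q\Bigr)
=q^{-k}\sum_{\eta\in(F\setminus\{0\})^k}\psi\Bigl(\sum_j\eta_j\bigl(y_j+\beta(s_j)x_j\bigr)\Bigr).
\]
A frequency $(\xi,\eta)$ of $U_s$ determines $s$, because $\beta(s_j)=\xi_j/\eta_j$. So the $U_s$ have disjoint spectra, and
\begin{equation}\label{energy}
\sum_s\|U_s\|_2^2=q^k(q-1)^kq^{-2k}\le1 .
\end{equation}

Write $s_j=(s_{j,0},\ldots,s_{j,r-1})$. We give the block $U_s$ a position $T(s)\in\Z_4^k$ and a coefficient $\rho(s)$ by
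\[
T(s)_l=\sum_{j+h=l}s_{j,h}\quad(1\le l\le k),\qquad \rho(s)=\ii^{\,s_{1,0}+\cdots+s_{k,0}} .
\]
Here $1\le j\le k$ and $0\le h<r$. The map $T$ is a surjective homomorphism, and $\rho$ is a character of $G^k$. Let $\prec$ be the strict lexicographic order on $\Z_4^k$, with $0<1<2<3$ and the first coordinate most significant. Put
\[
S_\tau=\sum_{s:\,T(s)\prec\tau}\rho(s)U_s,\qquad\tau\in\Z_4^k .
\]
Order the Walsh functions according to the positions of their blocks, and put the unused ones last with coefficient zero. Then the $S_\tau$ are partial sums of one rearranged Walsh polynomial.

\textit{Step} 2: \textit{Choice of the partial sum.}
The event $\mathcal E=\{x_j\ne0\text{ for all }j\}$ has probability at least $1-k/q\ge1/2$. On $\mathcal E$, define $z\in G^k$ by $\beta(z_j)=y_j/x_j$. Conditionally on $\mathcal E$, the vector $z$ is uniform, and
\[
U_s=\nu(s-z),\qquad\text{where }\nu(u)=\prod_{j=1}^k\Bigl(\one\{u_j=0\}-\frac1q\Bigr).
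\]
We stop the series at the position $T(z)$, which is uniform in $\Z_4^k$. Substituting $s=z+u$ gives
\begin{equation}\label{Sigma}
\Sigma:=\E\bigl[\overline{\rho(z)}\,S_{T(z)}\bigm|\mathcal E\bigr]=\sum_{u\in G^k}\rho(u)\nu(u)\,p(T(u)),
\end{equation}
where $p(v)=\PP\{\tau+v\prec\tau\}$ for a uniform $\tau\in\Z_4^k$.

Clearly $p(0)=0$. If the first nonzero coordinate of $v$ is $1$, $2$ or $3$, then $p(v)$ is $1/4$, $1/2$ or $3/4$, respectively. Consider the sets
\[
A_l^\pm=\{t\in\Z_4^k:\ t_l=\pm1,\ t_{l+1}=\cdots=t_k=0\}.
\]
With all averages over $t$ taken uniformly, we have
\begin{equation}\label{expansion}
p(v)=\frac12-\frac12\,\E_{t\in\Z_4^k}\,\ii^{\,t\cdot v}
-\frac1{8\ii}\sum_{l=1}^k\Bigl(\E_{t\in A_l^+}\,\ii^{\,t\cdot v}-\E_{t\in A_l^-}\,\ii^{\,t\cdot v}\Bigr).
\end{equation}
Indeed, the $l$th bracket equals $\one\{v_1=\cdots=v_{l-1}=0\}(\ii^{v_l}-\ii^{-v_l})$. It can be nonzero only when $v_l$ is the first nonzero coordinate of $v$, and then \eqref{expansion} gives the values listed above.

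\textit{Step} 3: \textit{The multiplier.}
For $t\in\Z_4^k$, set $t_l=0$ for $l>k$. Then $t\cdot T(u)=\sum_{j,h}t_{j+h}u_{j,h}$, so the following sum factors over $j$:
\begin{equation}\label{multiplier}
\begin{split}
\mu(t)&:=\sum_{u\in G^k}\rho(u)\nu(u)\,\ii^{\,t\cdot T(u)}\\
&=\prod_{j=1}^k\Bigl(1-\one\bigl\{t_j=-1,\ t_{j+1}=\cdots=t_{j+r-1}=0\bigr\}\Bigr).
\end{split}
\end{equation}
In particular, $\mu$ is real. On $A_l^-$ the factor with $j=l$ vanishes, so $\mu=0$ there.

Now let $t$ be uniform in $A_l^+$. The factors with $j\ge l$ equal $1$, since $t_j\in\{0,1\}$. The factors with $j<l\le j+r-1$ equal $1$, since $t_l\ne0$. Each remaining factor involves $r$ independent uniform coordinates, and vanishes with probability $1/q$. Hence the average of $\mu$ over $A_l^+$ is at least $1-k/q\ge1/2$.

Insert \eqref{expansion} into \eqref{Sigma}. The first two terms of \eqref{expansion} contribute a real number. Therefore
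\[
\operatorname{Im}\Sigma=\frac18\sum_{l=1}^k\bigl(\E_{A_l^+}\mu-\E_{A_l^-}\mu\bigr)\ge\frac k{16},
\]
and so $\E\max_\tau|S_\tau|\ge\PP(\mathcal E)\,|\Sigma|\ge k/32$.

\textit{Step} 4: \textit{From the mean to a set of constant measure.}
Replace $\rho$ in the definition of $S_\tau$ by its real or its imaginary part. For one of these choices, $Z=\max_\tau|S_\tau|$ satisfies $\E Z\ge k/64$. The sums of the blocks at the $4^k$ positions are orthogonal. By \eqref{energy} and the Menshov--Rademacher inequality, $\|Z\|_2\le Ck$. The Paley--Zygmund inequality now gives $\PP\{Z\ge k/128\}\ge c$. The coefficient vector has norm at most $1$, so normalizing it can only increase $Z$.
\end{proof}

\section{Patterns in two orderings}\label{s patterns}

The next proposition is Lemma 8 of \cite{L} when $n=N$, up to the form of the size condition. We follow Lewko's counting argument, and use enough colors to pay for the choice of the subset as well.

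\begin{proposition}[Two orderings]\label{patterns}
Let $z_1,\ldots,z_m$ be an ordering of $\F_2^d$, where $m=2^d\ge2$. Let $\Gamma=\F_2^D$, $N=2^D$ and $1\le n\le N$, and assume that $\theta(N,n)\ge C_0m^3$ for a suitable absolute constant $C_0$. Then there is a permutation $\sigma$ of $\Gamma$ with the following property. For every list $\pi$ of $n$ distinct points of $\Gamma$, there is an injective affine map $A:\F_2^d\to\Gamma$ such that $(Az_1,\ldots,Az_m)$ is a subsequence of $\pi$ or of $\sigma\circ\pi$.
\end{proposition}

We need two known facts, whose short proofs we include. The first is Szemer\'edi's cube lemma, in the form of \cite[Lemma 7]{L}.

\begin{lemma}\label{cube}
If $T\subseteq\Gamma$ contains no affine subspace of dimension $d$, then $|T|\le2N^{1-1/m}$.
\end{lemma}

\begin{proof}
Choose $x,v_1,\ldots,v_d\in\Gamma$ uniformly and independently. By $d$ applications of the Cauchy--Schwarz inequality, $x+\operatorname{span}(v_1,\ldots,v_d)$ lies in $T$ with probability at least $(|T|/N)^m$. The $v_j$ are linearly dependent with probability less than $m/N$. So $(|T|/N)^m<m/N$, and $m^{1/m}\le2$.
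\end{proof}

The second is a version of the Sauer--Shelah lemma; see \cite{DSS} and \cite[Section 2]{L}. Let $\mathcal F$ be a family of maps $S\to[H]$. Consider a pair $(T,(Q_x)_{x\in T})$, where $T\subseteq S$ and each $Q_x\subseteq[H]$ has $m$ elements. We say that $\mathcal F$ \emph{shatters} this pair if every element of $\prod_{x\in T}Q_x$ is the restriction of a member of $\mathcal F$.

\begin{lemma}\label{sauer}
One has $|\mathcal F|\le\sum(m-1)^{|S|-|T|}$, where the sum runs over all pairs shattered by $\mathcal F$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Fix $x\in S$, and let $\mathcal F_0$ be the family of restrictions to $S\setminus\{x\}$. For an $m$-element set $Q\subseteq[H]$, let $\mathcal F_Q$ consist of the restrictions that extend to a member of $\mathcal F$ by every value in $Q$. Since $h\le m-1+\binom hm$ for all integers $h\ge0$, we have
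\[
|\mathcal F|\le(m-1)|\mathcal F_0|+\sum_Q|\mathcal F_Q| .
\]
A pair shattered by $\mathcal F_0$ is shattered by $\mathcal F$. A pair shattered by $\mathcal F_Q$ is shattered by $\mathcal F$ after we add $x$ with $Q_x=Q$. All these pairs are distinct, so the induction hypothesis gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{patterns}]
Put $H=\lceil64m^2N/n\rceil$. Then $\log H\le Cm\log(eN/n)$. If $C_0$ is large enough, the assumption on $\theta$ gives
\begin{equation}\label{size}
N^{1/m}\ge H^{m+2}.
\end{equation}
In particular, $n\ge N/H\ge H$. Let $b=\lfloor n/H\rfloor$ and $n_0=bH$, so that $n/2\le n_0\le n$.

By a \emph{coloring} we mean a map $\chi:S\to[H]$, where $S\subseteq\Gamma$ and $|S|=n_0$. We call it \emph{free} if there is no injective affine map $A$ with image in $S$ such that
\[
\chi(Az_1)<\cdots<\chi(Az_m).
\]

Fix $S$, and suppose that the free colorings of $S$ shatter $(T,(Q_x))$. For each $Q$, the set $\{x\in T:Q_x=Q\}$ contains no affine subspace of dimension $d$. Otherwise we could assign the colors of $Q$ to that subspace in the forbidden order. Lemma~\ref{cube} and \eqref{size} yield
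\[
|T|\le2H^mN^{1-1/m}\le t:=2N/H^2 .
\]
Moreover, $mt\log_2H\le2mN/H\le n_0$. By Lemma~\ref{sauer}, the number of free colorings of $S$ is at most
\[
H^{mt}\sum_{T\subseteq S}(m-1)^{n_0-|T|}=H^{mt}m^{n_0}\le(2m)^{n_0}.
\]

Call a coloring \emph{balanced} if it uses every color $b$ times. Each $S$ has $n_0!/(b!)^H\ge(H/e)^{n_0}$ balanced colorings. Let $\sigma$ be a uniformly random permutation of $\Gamma$. For a fixed balanced $\chi$, the coloring $\chi\circ\sigma^{-1}$ of $\sigma(S)$ is uniform among all balanced colorings of all $n_0$-element sets. So the expected number of balanced $\chi$ for which both $\chi$ and $\chi\circ\sigma^{-1}$ are free is at most
\[
\binom N{n_0}\frac{(2m)^{2n_0}}{(H/e)^{n_0}}\le\Bigl(\frac{8e^2m^2N}{nH}\Bigr)^{n_0}\le\Bigl(\frac{e^2}8\Bigr)^{n_0}<1 .
\]
Fix $\sigma$ for which there is no such $\chi$.

Given a list $\pi$, color its first $b$ entries by $1$, the next $b$ entries by $2$, and so on up to $H$. This is a balanced coloring $\chi$. If $\chi$ is not free, we obtain the required subsequence of $\pi$. Otherwise $\chi\circ\sigma^{-1}$ is not free, and we obtain the required subsequence of $\sigma\circ\pi$.
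\end{proof}

\section{Systems that are bad in every order}\label{s lower}

For the second estimate in \eqref{eq lower} we use Lemma 6 of \cite{L}. It states that for every $r\ge1$ there are an ordering $(z_j)$ of $\F_2^{6r}$ and a real unit vector $(b_j)$ such that
\begin{equation}\label{strong seed}
\Bigl\|\max_l\Bigl|\sum_{j\le l}b_jw_{z_j}\Bigr|\Bigr\|_2\ge\frac r{\sqrt{48}} .
\end{equation}
We also note that an injective affine map $Az=\xi_0+A_0z$ satisfies
\begin{equation}\label{affine}
w_{Az}(x)=w_{\xi_0}(x)\,w_z(A_0^{\mathsf T}x),
\end{equation}
and that $A_0^{\mathsf T}x$ is uniform when $x$ is. Thus moving the frequencies of an ordered Walsh polynomial by $A$ does not change the distribution of its maximal function.

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $N=2^D$. Indeed, increasing $N$ to the next power of two decreases $\theta$ by a factor of at most $2$, and we can keep any $N$ functions of the larger system.

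Let $d$ be the largest integer with $C_08^d\le\theta$. Then $d\ge c\log\theta$, and $d$ is as large as we wish if the constant $C$ in the theorem is large. Split $\F_2^d$ into two parallel hyperplanes. In one of them, place an affine copy of the example of Proposition~\ref{flat} with $k\ge cd/\log d$. In the other, place an affine copy of the example \eqref{strong seed} with $r\ge cd$. Extend the two orderings to an ordering $z_1,\ldots,z_m$ of $\F_2^d$, and extend both coefficient vectors by zeros.

Let $\sigma$ be given by Proposition~\ref{patterns}. Let $x\in\Gamma$, $\epsilon\in\{0,1\}$ and $\zeta\in\{-1,1\}$ be independent and uniform. As in \cite{L}, define
\[
\phi_\xi=\begin{cases}\zeta\,w_\xi(x),&\epsilon=0,\\ \zeta\,w_{\sigma(\xi)}(x),&\epsilon=1,\end{cases}\qquad\xi\in\Gamma .
\]
These functions are orthonormal, have mean zero and take the values $\pm1$.

Let $\pi$ be a list of length $n$. If $(Az_j)$ is a subsequence of $\pi$, give the index $Az_j$ the $j$th coefficient of either example, and condition on $\epsilon=0$. If $(Az_j)$ is a subsequence of $\sigma\circ\pi$, use the indices $\sigma^{-1}(Az_j)$ and condition on $\epsilon=1$. All other coefficients are zero. By \eqref{affine}, the conditional distribution of the maximal function is that of the chosen example. The conditioning event has probability $1/2$, so both estimates in \eqref{eq lower} follow.
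\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $D\ge0$, take the system of Theorem~\ref{lower} with $n=N=2^D$, so that $\theta=D\log2$. For the finitely many $D$ where this is too small, take $2^D$ independent signs instead. Place these systems on independent probability spaces, and number the functions of the $D$th system by $2^D\le i<2^{D+1}$. Since all the functions have mean zero, their union is orthonormal.

Fix $w$ and $\pi$, and put $\lambda(D)=\log D/\log\log D$. By \eqref{small w} and the monotonicity of $w$,
\[
\liminf_{D\to\infty}\ w(2^{D+1})/\lambda(D)^2=0 .
\]
So we can choose large $D_1<D_2<\cdots$ such that $w(2^{D_s+1})\le8^{-s}\lambda(D_s)^2$. We can also require that, in the order $\pi$, the whole block $D_{s+1}$ comes after the whole block $D_s$. This is possible because an initial segment of $\pi$ meets only finitely many blocks.

Apply Theorem~\ref{lower} to the order that $\pi$ induces on the block $D_s$, and let $a^{(s)}$ be the unit vector in the first estimate of \eqref{eq lower}. Put
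\[
a=\sum_s\frac{2^s}{\lambda(D_s)}\,a^{(s)} .
\]
Then $\sum_ia_i^2w(i)\le\sum_s2^{-s}<\infty$. For each $s$ there is an event of probability at least $c$, depending only on the block $D_s$, on which two partial sums of the rearranged series differ by at least $c2^s$. These events are independent. By the Borel--Cantelli lemma, almost surely infinitely many of them occur. Hence the partial sums are unbounded almost everywhere.

The weight $(\log\log i)^\alpha$ satisfies \eqref{small w} for $\alpha<2$. It is admissible for $\alpha\ge2$ by Bourgain's theorem.
\end{proof}

\section{Maximal inequalities for random subsystems}\label{s upper}

Throughout this section $\|\phi_i\|_\infty\le K$ and $\delta=n/N$. The following estimate belongs to the theory of random selection of Bourgain \cite{B2} and Talagrand \cite{T}. We give a direct proof. It replaces a functional by one determined by few of the $\phi_i$, and then takes a union bound. A reduction of this kind is used for random vectors in \cite[Proposition 2.1]{V}. The way we construct the replacement, by descent of one potential through all thresholds, follows Burstein, Iosevich and Krause \cite{BIK}.

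\begin{lemma}[Selection]\label{selection}
Let $N\ge16$ and $\delta\le1/e$. There is a set $I\subseteq[N]$ with $|I|=n$ such that
\[
\sum_{i\in I}\langle g,\phi_i\rangle^2\le C\sqrt\delta\,\log N\,\|g\|_2^2+CK^2\theta\,\|g\|_{4/3}^2\qquad\text{for all }g\in L_2 .
\]
\end{lemma}

\begin{proof}
\textit{Step} 1: \textit{Short descriptions.}
By homogeneity we may take $\|g\|_{4/3}=1$. For $h\in L_4$ put $G(h)=h^3/\|h\|_4^2$, with $G(0)=0$, and consider the potential
\[
\Psi(h)=\tfrac12\|h\|_4^2-\langle g,h\rangle\ge-\tfrac12 .
\]
The second derivative of $\frac12\|\cdot\|_4^2$ in a direction $u$ is at most $3\|u\|_4^2$. Hence
\begin{equation}\label{smooth}
\Psi(h+u)\le\Psi(h)-\langle g-G(h),u\rangle+\tfrac32\|u\|_4^2 .
\end{equation}

Let $J=\lceil\log_2N\rceil$ and $\lambda_j=2^{-j}K$. Start from $h=0$, and do the following for $j=1,\ldots,J$ in turn. While some $i\le N$ satisfies $|\langle g-G(h),\phi_i\rangle|>\lambda_j$, add $\pm\lambda_j\phi_i/(3K^2)$ to $h$, with the sign of this inner product. By \eqref{smooth}, each such step decreases $\Psi$ by at least $4^{-j}/6$. So the procedure stops, and the numbers $m_j$ of steps at the levels $j$ satisfy $\sum_j4^{-j}m_j\le3$. For $L_j=m_1+\cdots+m_j$, this gives
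\begin{equation}\label{lengths}
\sum_j4^{-j}(L_j+1)\le5 .
\end{equation}

Let $h_j$ be the function reached at the end of level $j$, and put
\[
B_j=\{i:\ |\langle G(h_j),\phi_i\rangle|>2\lambda_j\}.
\]
Then
\begin{equation}\label{sandwich}
\{i:|\langle g,\phi_i\rangle|>3\lambda_j\}\subseteq B_j\subseteq\{i:|\langle g,\phi_i\rangle|>\lambda_j\}.
\end{equation}
By Bessel's inequality, $\lambda_j^2|B_j|\le\|g\|_2^2$. The set $B_j$ is determined by $j$ and by the $L_j$ steps made so far. So the sets that can arise with $L_j=L$ form a family $\mathcal B_L$, independent of $g$, with
\[
|\mathcal B_L|\le J(2NJ)^L\le N^{3L+1}.
\]

\textit{Step} 2: \textit{The union bound.}
Let $I$ be a uniformly random $n$-element subset of $[N]$. For a fixed set $B$ and a positive integer $u\ge e\sqrt\delta\,|B|$,
\[
\PP\{|I\cap B|\ge u\}\le\binom{|B|}u\delta^u\le\delta^{u/2}.
\]
Since $\delta\le1/e$, we have $\theta\log(1/\delta)\ge\frac12\log N$. Therefore, for $B\in\mathcal B_L$, the inequality
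\begin{equation}\label{count}
|I\cap B|\le e\sqrt\delta\,|B|+16\,\theta(L+1)
\end{equation}
fails with probability at most $N^{-4(L+1)}$. As $\sum_{L\ge0}N^{-L-3}<1$, we can fix $I$ so that \eqref{count} holds for all $L$ and all $B\in\mathcal B_L$.

\textit{Step} 3: \textit{Summation.}
All the coefficients satisfy $|\langle g,\phi_i\rangle|\le K<3\lambda_1$. Those of modulus at most $3\lambda_J$ contribute at most $9K^2$ to the sum of squares. Any other coefficient has modulus in $(3\lambda_j,6\lambda_j]$ for some $j\le J$, and then its index belongs to $B_j$ by \eqref{sandwich}. Using \eqref{count}, \eqref{lengths} and $\theta\ge1/2$, we get
\[
\sum_{i\in I}\langle g,\phi_i\rangle^2\le9K^2+36\sum_{j\le J}\lambda_j^2|I\cap B_j|
\le CJ\sqrt\delta\,\|g\|_2^2+CK^2\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The case $N<16$ is trivial. If $N\ge16$ and $\delta>(\log N)^{-6}$, then $\log(2+\theta)\ge c\log\log N$, and we take the first $n$ entries of the list in \eqref{bourgain}.

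Assume now that $N\ge16$ and $\delta\le(\log N)^{-6}$. Let $I$ be given by Lemma~\ref{selection}, and let $\pi$ be any ordering of $I$. Fix a unit vector $a$ supported on $I$. For $Q\subseteq I$, write $f_Q=\sum_{i\in Q}a_i\phi_i$ and $\kappa(Q)=\sum_{i\in Q}a_i^2$.

We claim that every family of disjoint sets $Q\subseteq I$ with $\kappa(Q)\le\gamma$ satisfies
\begin{equation}\label{level}
\bigl\|\max_Q|f_Q|\bigr\|_2\le\min\Bigl(1,\ \frac C{\log N}+CK\sqrt\theta\,\gamma^{1/4}\Bigr).
\end{equation}
The bound $1$ follows from orthogonality. For the other bound, write the left side as $\sum_Q\langle f_Q,g_Q\rangle$, where the $g_Q$ are supported on disjoint events $E_Q$ and $\sum_Q\|g_Q\|_2^2=1$. Since $\|g_Q\|_{4/3}\le\|g_Q\|_2\,\PP(E_Q)^{1/4}$, Lemma~\ref{selection} gives
\[
\langle f_Q,g_Q\rangle\le\kappa(Q)^{1/2}\,\|g_Q\|_2\Bigl(\frac C{\log N}+CK\sqrt\theta\,\PP(E_Q)^{1/4}\Bigr).
\]
Summing with H\"older's inequality and using $\sum_Q\kappa(Q)^2\le\gamma$, we obtain \eqref{level}.

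Every nonempty interval $Q$ of the list splits into a left interval, a single index and a right interval, where both intervals have mass at most $\kappa(Q)/2$. Starting from the whole list, repeat this splitting for $J=\lceil\log_2N\rceil$ generations. The intervals and single indices created in generation $h$ are disjoint, and each has mass at most $2^{1-h}$.

An initial segment of the list is a disjoint union of at most two of these sets from each generation and a remainder $R$ with $\kappa(R)\le2^{-J}$. The remainder satisfies $|f_R|\le K\sqrt{N2^{-J}}\le K$ pointwise. By \eqref{level},
\[
\|M_\pi a\|_2\le K+2\sum_{h=1}^J\min\Bigl(1,\ \frac C{\log N}+CK\sqrt\theta\,2^{(1-h)/4}\Bigr)\le C_K\log(2+\theta).\qedhere
\]
\end{proof}

\end{document}
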